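\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\trace}{\mathop{\mathrm{Tr}}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\title{Exact wave-packet ensembles, the thermal de Broglie length,
and the absence of macroscopic cat states in equilibrium.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallness of the thermal de Broglie wavelength $\lambda$ has been offered as a reason why warm macroscopic bodies show no cat states. We prove a strong form of this claim for equilibrium, with arbitrary interactions, magnetic fields and particle statistics, at every $T>0$. The Gibbs state is an exact mixture of wavefunctions, {\it every one} of which is localized around a classical configuration. In each of them the center of mass is sharp to within $0.7\lambda$ of the whole body, and the particles lie within about one atomic $\lambda$, in root mean square, of their reference positions. Any $K$ prescribed collective variables can be made sharp together at the cost of a factor $\sqrt{\ln K}$. These orders of magnitude are optimal. A second ensemble makes all linear combinations of $k$ collective coordinates sharp at the cost of a factor $k^{1/4}$. For a 1 kg body at 300 K this resolution is below the proton radius even when $k$ is the total number of degrees of freedom.
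\end{abstract}

\section{Introduction.}
In 1935, Schr\"odinger pointed out that quantum mechanics allows superpositions of macroscopically distinct configurations. The collapse models of Ghirardi, Rimini and Weber~\cite{GRW} and of Penrose~\cite{Penrose} remove such states by changing the theory. Dharma-wardana~\cite{DW} argued that a finite temperature already removes them, because the wavelength
\begin{equation}
\lambda(M)=2\pi\hbar/\sqrt{3MT}
\end{equation}
of a macroscopic mass $M$ is far below nuclear dimensions (we set $k_B=1$, $\beta=1/T$). That argument is an estimate based on equipartition. It concerns the center of mass, and it does not say in what sense an interacting many-body state is free of superpositions.

A definite meaning is that the density matrix can be written as a mixture of wavefunctions none of which is a cat. For ideal gases, mixtures of wave packets were constructed by Hornberger and Sipe~\cite{HS}, and by Chenu, Bra\'nczyk and Sipe~\cite{CBS}. Drossel~\cite{Drossel} has argued on physical grounds that $\lambda$ sets the range of quantum effects in equilibrium. For interacting lattice spins, exact decompositions into weakly entangled states are known at high temperature~\cite{BLMT}, and at all temperatures in one dimension~\cite{BCP,PSBM}.

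The results that hold at all temperatures and in all dimensions treat one observable at a time. The size of a pure cat state is measured by the variance of a collective observable $f$~\cite{SM,Review}. The least average variance over the decompositions of a mixed state is $F_Q/4$, where $F_Q$ is the quantum Fisher information~\cite{TP,Yu}. In a Gibbs state the $f$-sum rule gives $F_Q\le\beta\langle[f,[H,f]]\rangle$; Ref.~\cite{Huo} reviews and refines this bound. Kuwahara and Saito~\cite{KS} proved that $F_Q$ is at most extensive for additive observables of short-range spin systems.

Such bounds control an average over an ensemble, and the ensemble changes with $f$. They leave room for a state made entirely of cats. Take an equal mixture of $n$ well-separated cat states, the $j$th being split by a distance $\sqrt n$ along the $j$th coordinate. Every normalized linear coordinate has $F_Q$ of order one. Yet every member of every decomposition has a spread of at least order $\sqrt n$ in some direction.

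Here we show that Gibbs states of particles are not of this kind. Our bounds hold for every member of an ensemble and for many variables at once, with constants independent of the interactions and of the container. We first state the results, then prove the inequality on which they rest, and then construct the two ensembles. We end with their optimality and their meaning for a macroscopic body.

\section{Collective variables and localized ensembles.}
Consider $N$ particles with masses $m_i$, total mass $M$ and mean mass $\bar m=M/N$. Any environment made of particles may be counted among them. We use the mass-weighted configuration
\[
x=(\sqrt{m_1}\,\vec r_1,\dots,\sqrt{m_N}\,\vec r_N)\in\mathbb R^n,\qquad n=3N .
\]
It ranges over a bounded open set $\Omega$, which describes the container and any hard cores. The set $\Omega$ and the Hamiltonian are invariant under the group $G$ of permutations of identical particles. Wavefunctions may carry spin, and have the Bose or Fermi symmetry of each species.

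The Hamiltonian is
\begin{equation}
H=\tfrac12(-i\hbar\nabla-A)^2+V ,
\end{equation}
with Dirichlet conditions. Here $A(x)$ and $V(x)$ may be Hermitian spin matrices. We define $H$ by its closed quadratic form $h$. We assume that $|A|^2$ and $V$ are locally integrable, that the negative part of $V$ is form bounded by the kinetic energy with relative bound less than one, and that $Z=\trace e^{-\beta H}<\infty$. Coulomb systems are included. The Gibbs state is $\rho=e^{-\beta H}/Z$, and the only scale that will appear is
\begin{equation}
\ell=\frac{\hbar}{2\sqrt T},\qquad\mbox{so that}\qquad \frac{\ell}{\sqrt M}=\frac{\sqrt3}{4\pi}\,\lambda(M).
\end{equation}

We say that a real, $G$-invariant Lipschitz function $f$ on $\mathbb R^n$ has {\it slope} $s$ if $|\nabla f|\le s$ almost everywhere in $\Omega$. A {\it collective variable} is a function of slope 1. Examples are $\sqrt M$ times a component of the center of mass, and any smeared density $M^{-1/2}\sum_im_i\chi(\vec r_i)$ with $|\nabla\chi|\le1$. Another is the distance to a fixed configuration $a$,
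\begin{equation}
d(x,a)=\min_{g\in G}|gx-a| .
\end{equation}
The length $d/\sqrt M$ is the mass-weighted root-mean-square (rms) displacement of the particles, after the best matching of identical ones.

A {\it mixture} means an identity $\rho=\int|\psi\rangle\langle\psi|\,P(d\psi)$, where $P$ is a probability measure on normalized wavefunctions. We write $\langle\cdot\rangle_\psi$ and $\Pr_\psi$ for averages and probabilities under $|\psi(x)|^2$, and $\|Y\|_\psi=\langle Y^2\rangle_\psi^{1/2}$.

\begin{theorem}
Let $f_1,\dots,f_K$ be collective variables, let $p_j>0$ sum to one, and let $\kappa>0$. Then $\rho$ is a mixture in which every member $\psi$ has a reference configuration $a\in\Omega$ with
\begin{align}
\sum_jp_j\big\langle e^{\kappa|f_j-f_j(a)|}\big\rangle_\psi&\le20\exp\big(\tfrac76\kappa^2\ell^2\big),\label{t1a}\\
\big\langle e^{\kappa d(\cdot,a)}\big\rangle_\psi&\le10\exp\big(4\kappa\ell\sqrt n+\tfrac72\kappa^2\ell^2\big).\label{t1b}
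\end{align}
\end{theorem}

To read off widths, note that $(1+\ln u)^2$ is concave for $u\ge1$. Hence $\kappa\|Y\|_\psi\le1+\ln\langle e^{\kappa Y}\rangle_\psi$ for $Y\ge0$. Choosing $p_j=1/K$ and $\kappa^2\ell^2=\frac67(4+\ln K)$, we find for every member
\begin{equation}
\label{rms}
\Big\|\max_j|f_j-f_j(a)|\Big\|_\psi\le r_K:=2.2\,\ell\sqrt{4+\ln K},\qquad
\|d(\cdot,a)\|_\psi\le4\ell\sqrt n+2r_K .
\end{equation}
Let the $f_j$ be the three center-of-mass variables. Then each component of the center of mass has spread below $0.7\lambda(M)$. The rms displacement of the particles from $a$ is below $(3/\pi)\lambda(\bar m)+1.4\lambda(M)$.

Covering all directions of a $k$-dimensional space of variables by a list requires $\ln K$ of order $k$. Equation~(\ref{rms}) then gives a width of order $\ell\sqrt k$, as in the example of the introduction. The second theorem does better.

\begin{theorem}
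Let $F=(F_1,\dots,F_k)$ be such that $\theta\cdot F$ is a collective variable for every unit vector $\theta\in\mathbb R^k$. Then $\rho$ is a mixture in which every member $\psi$ has a center $a\in\mathbb R^k$ such that, for all unit $\theta$ and all $z>0$,
\begin{equation}
\label{t2}
\Pr\nolimits_\psi\Big(|\theta\cdot(F-a)|>\ell k^{1/4}\big(2.2+5\sqrt z+4z/\sqrt k\,\big)\Big)\le7e^{-z}.
\end{equation}
In particular, $\sup_\theta\|\theta\cdot(F-a)\|_\psi\le(11+13/\sqrt k)\,\ell k^{1/4}$.
\end{theorem}

The last statement follows from (\ref{t2}) by stochastic comparison with the random variable $z=\ln7+X$, where $X$ is exponential with mean one. Note that $\theta$ may be chosen after $\psi$ is known.

\section{The distribution of pairs of configurations.}
The operator $\rho^{1/2}$ is Hilbert--Schmidt. The square of its kernel, summed over spins, defines a symmetric probability measure
\begin{equation}
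\nu(dx,dy)=|\rho^{1/2}(y,x)|^2\,dx\,dy
\end{equation}
on $\Omega\times\Omega$, for fermions as well as bosons. Both marginals equal the position distribution $\mu$ of $\rho$. For bounded invariant functions $Q$ and $W$,
\begin{equation}
\label{kernel}
\trace\big(W\rho^{1/2}Q\rho^{1/2}\big)=\int Q(x)W(y)\,d\nu .
\end{equation}
Any partition of unity $\sum_aQ_a=1$ with $Q_a\ge0$ gives an exact decomposition $\rho=\sum_a\rho^{1/2}Q_a\rho^{1/2}$. The finest one gives White's minimally entangled typical thermal states~\cite{White}. These can be cats, for instance when $x$ lies on top of a barrier, so the partition has to be chosen with care.

We need to know that $y$ stays close to $x$ even when $x$ is reweighted. We combine Davies' exponential conjugation~\cite{Davies} with the standard formula for the growth of Gram determinants.

\begin{lemma}
If $f$ has slope $s$ and $\varphi$ has slope $b$, then
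\begin{equation}
\label{transfer}
\int e^{\varphi(x)+f(y)-f(x)}d\nu\le e^{\mathcal E}\int e^{\varphi}d\mu,\qquad
\mathcal E=\frac{\ell^2}{2}\Big(s^2+sb+\frac{b^2}{3}\Big).
\end{equation}
\end{lemma}
\pf
Multiplication by $e^{\pm g}$, with $g$ invariant and Lipschitz, preserves the form domain. It commutes with $A$ and $V$. Expanding the kinetic term therefore gives
\begin{equation}
\label{ims}
\mathrm{Re}\,h(e^gv,e^{-g}v)=h(v,v)-\frac{\hbar^2}{2}\int|\nabla g|^2|v|^2 .
\end{equation}
For $0\le t\le1$ put
\[
g_t=\tfrac12f-\tfrac12(1-t)\varphi,\qquad U_t=e^{g_t}e^{-t\beta H/2}e^{-g_0}.
\]
The left side of (\ref{transfer}) is $\trace(U_1^\dagger U_1)/Z$. Let $\tau_1\ge\tau_2\ge\cdots$ be the singular values of $U_1$, with orthonormal right singular vectors $e_i$. Let $\epsilon_1\le\epsilon_2\le\cdots$ be the eigenvalues of $\beta H-\varphi$.

Fix $r$, and let $\Gamma(t)$ be the Gram matrix of the independent vectors $u_i=U_te_i$, $i\le r$. Then $\det\Gamma(0)=1$ and $\det\Gamma(1)=\prod_{i\le r}\tau_i^2$. For $t>0$ the vector $e^{-g_t}u_i$ lies in the domain of $H$, and
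\[
\dot u_i=\tfrac12\big(\varphi-\beta e^{g_t}He^{-g_t}\big)u_i .
\]
Let $v_1,\dots,v_r$ be an orthonormal basis of the span of the $u_i$. By (\ref{ims}) and the Ky Fan variational principle,
\begin{align*}
\frac{d}{dt}\ln\det\Gamma&=\sum_{i\le r}\Big[\langle v_i,\varphi v_i\rangle-\beta h(v_i,v_i)+2\ell^2\langle v_i,|\nabla g_t|^2v_i\rangle\Big]\\
&\le-\sum_{i\le r}\epsilon_i+\frac{r\ell^2}{2}\big(s+(1-t)b\big)^2 .
\end{align*}
Integration gives $\prod_{i\le r}\tau_i^2\le\prod_{i\le r}e^{\mathcal E-\epsilon_i}$ for every $r$. For decreasing positive sequences, domination of all partial products implies domination of the sums~\cite{Bhatia}. Thus
\[
\trace U_1^\dagger U_1\le e^{\mathcal E}\trace e^{-\beta H+\varphi}\le e^{\mathcal E}\trace\big(e^{-\beta H}e^{\varphi}\big).
\]
The last step is the Golden--Thompson inequality for a semibounded operator and a bounded perturbation~\cite{Simon}.
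\epf

The same inequality controls the distance between whole configurations.

\begin{lemma}
If $\varphi$ has slope $\kappa>0$, then
\[
\int e^{\varphi(x)+\kappa d(x,y)}d\nu\le\exp\big(4\kappa\ell\sqrt n+\tfrac72\kappa^2\ell^2\big)\int e^\varphi d\mu .
\]
\end{lemma}
\pf
Let $s\ge\kappa$ and $I_s(x)=\int_{\mathbb R^n}e^{-sd(x,c)}dc$. The function $\ln I_s$ has slope $s$. Split the integral into the Voronoi cells of the points $gx$. Each cell is convex, so contraction by $1/3$ towards $gx$ maps it into itself. Hence $I_{3s}(x)\ge3^{-n}I_s(x)$.

Apply Lemma 1 with $f=s\,d(\cdot,c)$, and with $\varphi$ replaced by $\varphi-s\,d(\cdot,c)-\ln I_s$. The latter has slope $3s$, so that $\mathcal E=\frac72\ell^2s^2$. Using $d(y,c)\ge d(x,y)-d(x,c)$, we obtain
\[
\int e^{\varphi(x)+sd(x,y)}\,\frac{e^{-3sd(x,c)}}{I_s(x)}\,d\nu\le e^{7\ell^2s^2/2}\int e^{\varphi(x)}\,\frac{e^{-sd(x,c)}}{I_s(x)}\,d\mu .
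\]
Integrating over $c$ shows that the mean of $e^{sd(x,y)}$, under the probability measure proportional to $e^{\varphi(x)}\nu$, is at most $3^ne^{7\ell^2s^2/2}$. By Jensen's inequality the mean of $e^{\kappa d}$ is at most $\exp[\kappa(n\ln3/s+\frac72\ell^2s)]$. Take $s=\kappa+\sqrt n/(2\ell)$, and use $2\ln3+\frac74<4$.
\epf

\section{From density matrices to wavefunctions.}
A partition of unity produces mixed states. These can be split into pure states without spoiling the localization of any member.

\begin{lemma}
Let $\sigma$ be a density matrix with position density $\varrho$.

(a) For a bounded invariant function $W\ge0$, $\sigma$ is a mixture in which every member has $\langle W\rangle_\psi\le2\trace\sigma W$.

(b) $\sigma$ is a mixture in which every member satisfies $\Pr_\psi(B)\le2\sqrt2\,(\int_B\varrho)^{1/2}$ for all Borel sets $B$.
\end{lemma}
\pf
Let $\mathcal N$ be a measurable seminorm, possibly taking the value $\infty$. Suppose $\sigma=\mathbb E|\xi\rangle\langle\xi|$ for a random unit vector $\xi$ with $\mathbb E\,\mathcal N(\xi)^2=C<\infty$. We first show that $\sigma$ is a mixture of unit vectors with $\mathcal N^2\le2C$.

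Put $X=\mathcal N^2-C$. Vectors with $X=0$ are kept. The others are paired by the usual decomposition of a centered law into two-point laws. If $P$ is the law of $\xi$, a pair with $X(\xi)>0>X(\eta)$ gets the weight
\[
\frac{X(\xi)-X(\eta)}{\mathbb E\max(X,0)}\,P(d\xi)P(d\eta).
\]
Within the pair, $\xi$ has probability $t=-X(\eta)/(X(\xi)-X(\eta))$. This reproduces $P$, and $t\mathcal N(\xi)^2+(1-t)\mathcal N(\eta)^2=C$.

Choose a phase $\omega$ with $\mathrm{Re}\langle\xi,\omega\eta\rangle=0$, and put
\[
\psi_\pm=\sqrt t\,\xi\pm\omega\sqrt{1-t}\,\eta .
\]
These are unit vectors, and their equal mixture is $t|\xi\rangle\langle\xi|+(1-t)|\eta\rangle\langle\eta|$. The triangle inequality gives $\mathcal N(\psi_\pm)^2\le2C$, as claimed.

Now write $\sigma=\sum_jq_j|\phi_j\rangle\langle\phi_j|$ with orthonormal $\phi_j$. For (a), take $\mathcal N(\psi)^2=\int W|\psi|^2$, and $\xi=\phi_j$ with probability $q_j$.

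For (b), take $\xi=\sum_j\sqrt{q_j}\,\omega_j\phi_j$ with independent uniform phases $\omega_j$, and $\mathcal N(\psi)^4=\int|\psi|^4/\varrho$. Averaging over the phases gives $\mathbb E|\xi(x)|^4\le2\varrho(x)^2$ for the partial sums of the series. By Fatou's lemma $\mathbb E\,\mathcal N(\xi)^4\le2$, so $C\le\sqrt2$. Finally, $\int_B|\psi|^2\le\mathcal N(\psi)^2(\int_B\varrho)^{1/2}$ by the Schwarz inequality.
\epf

\section{Construction of the ensembles.}
\subsection{Classical reference configurations.}
We prove Theorem 1. The idea is to attach the rare, poorly localized parts of $\rho$ to well-localized parts of sufficient weight nearby. Linear-programming duality shows that such parts are always available.

Define
\[
D(x,a)=\max\Big\{d(x,a),\ \max_j|f_j(x)-f_j(a)|\Big\}.
\]
It obeys the triangle inequality, and $D(\cdot,a)$ has slope 1. Also define
\begin{equation}
\Psi(y,a)=\tfrac12e^{\kappa d(y,a)-4\kappa\ell\sqrt n-7\kappa^2\ell^2/2}
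+\tfrac14e^{-7\kappa^2\ell^2/6}\sum_jp_je^{\kappa|f_j(y)-f_j(a)|}.
\end{equation}
Then $\Psi(y,a')\le e^{\kappa D(a,a')}\Psi(y,a)$. Lemma 2, and Lemma 1 with $f=\pm\kappa f_j$, give
\begin{equation}
\label{local}
\int e^{\varphi(x)}\Psi(y,x)\,d\nu\le\int e^\varphi d\mu\qquad\mbox{for every $\varphi$ of slope $\kappa$.}
\end{equation}

Choose $\delta$ so that $\alpha:=e^{3\kappa\delta}=5/4$. Divide $\Omega$ into finitely many invariant Borel cells $C_i$ of $D$-diameter at most $\delta$, and pick $a_i\in C_i$. Put
\[
\mu_i=\mu(C_i),\qquad \Phi_i=\int_{x\in C_i}\Psi(y,a_i)\,d\nu,\qquad D_{il}=D(a_i,a_l).
\]
Within a cell, $\varphi$ and $\ln\Psi(y,\cdot)$ each vary by at most $\kappa\delta$. Hence (\ref{local}) implies
\begin{equation}
\label{cells}
\sum_ie^{\varphi(a_i)}(\Phi_i-\alpha\mu_i)\le0 .
\end{equation}

We claim that there are $t_{il}\ge0$, with $\sum_lt_{il}=1$, such that
\begin{equation}
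\label{lp}
\sum_it_{il}\big(e^{\kappa D_{il}}\Phi_i-2\alpha\mu_i\big)\le0\qquad\mbox{for every } l .
\end{equation}
By von Neumann's minimax theorem and continuity, it suffices to show that for all strictly positive multipliers $\gamma_l$,
\begin{equation}
\label{dual}
\sum_i\min_l\,\gamma_l\big(e^{\kappa D_{il}}\Phi_i-2\alpha\mu_i\big)\le0 .
\end{equation}
Define $e^{\varphi(x)}=\min_l\gamma_le^{\kappa D(x,a_l)}$. This $\varphi$ has slope $\kappa$, and $e^{\varphi(a_i)}\le\gamma_i$.

If $\Phi_i\le2\alpha\mu_i$, take $l=i$. The $i$th term of (\ref{dual}) is then at most $e^{\varphi(a_i)}(\Phi_i-2\alpha\mu_i)$. If $\Phi_i>2\alpha\mu_i$, take the $l$ that attains $e^{\varphi(a_i)}$. The term is then at most $e^{\varphi(a_i)}\Phi_i$. In both cases it is at most $2e^{\varphi(a_i)}(\Phi_i-\alpha\mu_i)$. Thus (\ref{dual}) follows from (\ref{cells}).

The functions $Q_l=\sum_it_{il}1_{C_i}$ form a partition of unity. The positive operators $\rho_l=\rho^{1/2}Q_l\rho^{1/2}$ therefore add up to $\rho$. By (\ref{kernel}) and (\ref{lp}),
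\[
\trace\rho_l\Psi(\cdot,a_l)\le\sum_it_{il}e^{\kappa D_{il}}\Phi_i\le2\alpha\sum_it_{il}\mu_i=\tfrac52\trace\rho_l .
\]
Normalize each nonzero $\rho_l$ and apply Lemma 3(a). Every resulting wavefunction has $\langle\Psi(\cdot,a_l)\rangle_\psi\le5$, which contains both (\ref{t1a}) and (\ref{t1b}).
\epf

\subsection{All directions at once.}
We prove Theorem 2. The partition now comes from the variational problem of maximum-likelihood mixtures~\cite{Lindsay} and rate-distortion theory~\cite{Blahut}. Its optimality condition is classical. We use it to bound each component in every direction. Related decompositions of classical measures, with bounds on the average covariance, are due to Eldan~\cite{Eldan}.

Let $\Lambda=k^{1/4}/\ell$, and let $\mathcal C$ be the closed convex hull of $F(\Omega)$. For a probability measure $w$ on $\mathcal C$ put
\[
L_w(x)=\int e^{-\Lambda|F(x)-a|}\,w(da).
\]
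By compactness some $w$ maximizes $\int\ln L_w\,d\mu$. Varying $w$ towards a point mass at $a$ gives
\begin{equation}
\label{kkt}
\int Q_a\,d\mu\le1,\qquad Q_a(x):=e^{-\Lambda|F(x)-a|}/L_w(x).
\end{equation}
This holds for $a\in\mathcal C$. It then holds for all $a\in\mathbb R^k$, since projecting $a$ onto $\mathcal C$ brings it closer to every $F(x)$.

Since $\int Q_a\,w(da)=1$, equality holds in (\ref{kkt}) on the support of $w$. For such $a$, the operator $\sigma_a=\rho^{1/2}Q_a\rho^{1/2}$ is a density matrix, and $\rho=\int\sigma_a\,w(da)$. Fix such an $a$. Let $\mathbb E_a$ and $\Pr_a$ refer to the probability measure $Q_a(x)\nu(dx,dy)$, whose $y$-marginal is the position distribution of $\sigma_a$.

First consider $u=F(x)-a$. Equation (\ref{kkt}) at the point $a+c$ reads
\begin{equation}
\label{shift}
\mathbb E_a\,e^{\Lambda(|u|-|u-c|)}\le1\qquad\mbox{for all }c\in\mathbb R^k .
\end{equation}
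Average this over $c$ with a density proportional to $e^{-\Lambda|c|/2}$, and use $|c|\le|u|+|u-c|$. The result is $\mathbb E_ae^{\Lambda|u|/2}\le3^k$. Hence
\[
\Pr\nolimits_a(|u|>R)\le e^{-z},\qquad R=2(z+k\ln3)/\Lambda .
\]
Next take $c=t\theta$ with $t>0$. If $\theta\cdot u\ge t$ and $|u|\le R$, then $|u-c|^2\le|u|^2-t^2$, so $|u|-|u-c|\ge t^2/(2R)$. By (\ref{shift}), this event has probability at most $e^{-\Lambda t^2/(2R)}$. Therefore
\begin{equation}
\label{xpart}
\Pr\nolimits_a\Big(\theta\cdot u>\frac2\Lambda\sqrt{z(z+k\ln3)}\Big)\le2e^{-z}.
\end{equation}

We now pass from $x$ to $y$. The function $\ln Q_a$ has slope $2\Lambda$. For $Y=\theta\cdot(F(y)-F(x))$ and $s\ge0$, Lemma 1 gives
\[
\ln\mathbb E_ae^{sY}\le\tfrac12\ell^2s^2+\ell^2\Lambda s+\tfrac23\ell^2\Lambda^2 .
\]
Chernoff's bound yields $\Pr_a\big(Y>\ell^2\Lambda+(2\ell^2z+\frac43\ell^4\Lambda^2)^{1/2}\big)\le e^{-z}$. Hence
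\begin{equation}
\label{ypart}
\Pr\nolimits_a\big(Y>2.16\,\ell^2\Lambda+\ell\sqrt{2z}\,\big)\le e^{-z}.
\end{equation}
The scales $\sqrt k/\Lambda$ in (\ref{xpart}) and $\ell^2\Lambda$ in (\ref{ypart}) are equal for our choice of $\Lambda$. This is the origin of the exponent $1/4$.

Combine (\ref{xpart}) and (\ref{ypart}) for $\pm\theta$, with $2z$ in place of $z$, and use $2\sqrt{2\ln3}<3$. In the state $\sigma_a$, the event
\[
|\theta\cdot(F-a)|>\ell k^{1/4}\big(2.16+5\sqrt z+4z/\sqrt k\,\big)
\]
then has probability at most $6e^{-2z}$, for all $\theta$ and $z$.

Divide the support of $w$ into finitely many Borel pieces of diameter at most $0.04\,\ell$, and average $\sigma_a$ over each piece. This writes $\rho$ as a finite mixture of states obeying the same bound about a point of the piece, with $2.2$ in place of $2.16$. Apply Lemma 3(b) to each of them. Since $2\sqrt2\sqrt6<7$, we obtain (\ref{t2}).
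\epf

\section{Optimality, and macroscopic bodies.}
\subsection{Lower bounds.}
The orders of magnitude in (\ref{rms}) cannot be lowered. Take free distinguishable particles in a cube whose side tends to infinity. The momenta $P_j=-i\hbar\,\partial/\partial x_j$ are independent in $\rho$. Their laws tend to a Gaussian of variance $T$, and $\trace\rho P_j^2\to T$.

In any mixture, the uncertainty relation and Jensen's inequality show that the ensemble average of $\langle(x_j-a_j)^2\rangle_\psi$ is at least $\hbar^2/(4\trace\rho P_j^2)$. This tends to $\ell^2$. Thus one variable needs a width $\ell$, and the whole configuration needs a width $\ell\sqrt n$.

The factor $\sqrt{\ln K}$ is also needed. Let $25<K\le n$. Suppose that for arbitrarily large cubes there is a mixture whose members all satisfy $\|\max_{j\le K}|x_j-a_j|\|_\psi\le r$. Let $\Pi$ restrict $\psi$ to the region where this maximum is at most $10r$. Then $\|(1-\Pi)\psi\|\le1/10$. Put
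\[
S=\sum_{j\le K}\cos(vP_j/\hbar),\qquad v=21r .
\]
Every nonzero translation that occurs in $S^2$ moves the support of $\Pi\psi$ off itself. Hence $\|S\Pi\psi\|^2\le K/2$. The probability of $S>3\sqrt K$ in $\psi$, and so in $\rho$, is therefore at most $(18^{-1/2}+1/10)^2<1/4$.

On the other hand, in $\rho$ the variance of $S$ is at most $K$, and its mean tends to $Ke^{-v^2/(8\ell^2)}$. By Chebyshev's inequality this mean cannot exceed $5\sqrt K$. It follows that
\begin{equation}
r\ge\tfrac{2}{21}\,\ell\sqrt{\ln(K/25)} .
\end{equation}
This bound concerns the maximum over the list, and does not apply to the spread in a single direction. We do not know whether the factor $k^{1/4}$ of Theorem 2 can be replaced by a constant.

\subsection{Macroscopic cat states.}
Consider the 1 kg body at 300 K discussed in Ref.~\cite{DW}, and take $\bar m=10^{-26}$ kg. Here $\ell/\sqrt M=8.2\times10^{-25}$ m and $\lambda(M)=5.9\times10^{-24}$ m. In every member of the first ensemble the center of mass is sharp to $4.2\times10^{-24}$ m. At the same time the atoms lie within $6\times10^{-11}$ m, in rms, of a classical configuration. A list of $10^{100}$ collective variables, each divided by $\sqrt M$ to make it a length, can be made sharp to $3\times10^{-23}$ m.

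The distinction between a living and a dead cat might lie in a variable that is not on the list. The bound (\ref{t1b}) covers this case, since it controls every function $f$ with $|f(x)-f(a)|\le d(x,a)$. Theorem 2 gives a much finer resolution for linear families. For distinguishable particles we may take $F(x)=x$ and $k=3\times10^{26}$. Then every normalized linear coordinate, divided by $\sqrt M$, is sharp in every member to
\begin{equation}
\label{number}
11\,k^{1/4}\ell/\sqrt M\simeq4\times10^{-17}\ \mbox{m}.
\end{equation}
At 1 K this becomes $6.5\times10^{-16}$ m, which is still below the proton radius.

For identical atoms the natural observable is the one-body mass density, the variable of density-functional theory. Cover the container by a mesh of tetrahedra with $k+1$ vertices and total volume $\mathcal V$. Suppose that hard cores keep the mass in each tetrahedron below $\varrho_*$ times its volume. If $\chi$ is continuous and linear on each tetrahedron, then $\sum_im_i\chi(\vec r_i)$ has slope $(\varrho_*\int|\nabla\chi|^2)^{1/2}$.

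A basis $\chi_1,\dots,\chi_k$ that is orthonormal for this quadratic form, modulo constants, gives an admissible $F$. In every member, all the averages $M^{-1}\sum_im_i\chi(\vec r_i)$ with $|\nabla\chi|\le1$ then have spread at most
\[
(11+13/\sqrt k)\,k^{1/4}\,(\varrho_*\mathcal V/M)^{1/2}\,\ell/\sqrt M .
\]
For a densely filled container this is of the order of (\ref{number}), even with a mesh of atomic size.

Ref.~\cite{DW} left open a possible exception for very dense matter. Within non-relativistic quantum mechanics there is none, since the theorems do not involve the density or the degeneracy. They also cover constrained equilibria, which are described by shrinking $\Omega$.

Equilibrium itself is essential, however. Superpositions can be prepared from hot states by driving them~\cite{JR}, and this has been done in a microwave cavity~\cite{Yang}. Moreover, a density matrix has many decompositions. Ours depend on the variables chosen, and are not claimed to be the ones produced by a dynamics (compare Ref.~\cite{GAP}). The theorems show that every equilibrium experiment is reproduced exactly by an ensemble without positional cat states. They do not settle the measurement problem, to which collapse models are addressed.

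\section{Conclusion.}
The thermal de Broglie wavelength bounds the size of positional superpositions in equilibrium for interacting bosons and fermions at any positive temperature. The Gibbs state is exactly a mixture of wavefunctions localized around classical configurations, with widths of optimal order. For one observable and on average, the sum rule already gives the sharp variance $\ell^2$. The present results extend this, with larger constants, to every member of the ensemble, to exponential moments, and to many variables together. A $k$-dimensional space of variables can be made sharp in all directions on the scale $\ell k^{1/4}$, and whether that scale can be reduced to $\ell$ remains open.

\end{document}
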